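\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{eg}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{dfn*}{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
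\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\seteq}{\mathbin{:=}}

\begin{document}

\title[Semi-homogeneous resolutions and a syzygy theorem]
{Semi-homogeneous resolutions on abelian varieties and\\
a syzygy theorem for smooth projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines which coherent sheaves on an abelian variety have a finite resolution by direct sums of semi-homogeneous bundles. The only obstruction lies in the Grothendieck group. When it vanishes, there is a resolution whose length is at most the dimension, and this bound is optimal. On an abelian surface every coherent sheaf is resolved by three semi-homogeneous bundles. The main ingredient is a form of Hilbert's syzygy theorem for an arbitrary smooth projective variety of dimension $d\ge2$. It shows in particular that a sheaf of positive rank whose class is a combination of line bundles has a resolution of length $d$ by direct sums of line bundles.
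\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By Hilbert's syzygy theorem, every coherent sheaf on $\bbP^d$ has a resolution of length $d$ by direct sums of line bundles. This paper proves an analogue for abelian varieties, in which line bundles are replaced by the \emph{semi-homogeneous bundles} of Mukai~\cite{M1}. We deduce it from an analogue valid on every smooth projective variety.

The starting point is a conjecture of Mukai~\cite{M2}, proved by Yanagida and Yoshioka~\cite{YY1}. On an abelian surface of Picard number one, a general stable sheaf is the kernel or the cokernel of a map between two semi-homogeneous sheaves, provided that its Mukai vector solves a certain \emph{numerical equation}. These presentations were later explained by Bridgeland wall-crossing~\cite{YY2}. The equation is a real restriction: on a principally polarized surface it asks that a binary quadratic form represent $\pm1$. Thus the basic question is left open. Which sheaves, on an abelian variety of any dimension, can be built from semi-homogeneous ones, and in how many steps?

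\begin{dfn*}[{Definition~\ref{dfn:sh}}]
A \emph{semi-homogeneous resolution of length $n$} of a coherent sheaf $E$ on an abelian variety is an exact sequence
\begin{align*}
0\to E_n\to\cdots\to E_1\to E_0\to E\to0
\end{align*}
in which each $E_i$ is a finite direct sum of semi-homogeneous vector bundles. It is \emph{pure} if each $E_i$ is itself semi-homogeneous.
\end{dfn*}

\begin{thm*}[{Theorems~\ref{thm:abelian} and \ref{thm:surface}}]
Let $E$ be a coherent sheaf on a complex abelian variety $X$ of dimension $g\ge2$.
\begin{enumerate}
\item $E$ has a semi-homogeneous resolution if and only if $[E]\in K(X)$ is an integral combination of classes of semi-homogeneous bundles. In this case it has one of length $g$.
\item If $g=2$, then $E$ always has a pure semi-homogeneous resolution of length $2$.
\end{enumerate}
\end{thm*}

Nothing is assumed about stability, genericity or the Picard number. The length $g$ cannot be lowered even for vector bundles (Proposition~\ref{prop:optimal}). Up to replacing $E$ by some $E^{\oplus m}$, the condition in (1) says that $\ch(E)$ is a polynomial in divisors in the Chow ring (Corollary~\ref{cor:chow}). For every $g\ge3$ the Ceresa cycle shows that it can fail (Example~\ref{eg:ceresa}).

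Part (2) has a short direct proof. Part (1) is obtained by applying the Fourier-Mukai transform to the following theorem, which is the main result of the paper.

\begin{thm*}[{Theorem~\ref{thm:main}}]
Let $X$ be a smooth projective variety of dimension $d\ge2$ over an algebraically closed field, and let $B_1=\calO_X,B_2,\ldots,B_s$ be vector bundles on $X$. A coherent sheaf $E$ of positive rank has a resolution
\begin{align*}
0\to P_d\to\cdots\to P_0\to E\to0
\end{align*}
by direct sums of the bundles $B_i(k)$, $k\in\bbZ$, if and only if $[E]\in K(X)$ is an integral combination of the classes $[B_i(k)]$.
\end{thm*}

For torsion sheaves the correct length is $d+1$, as one sees already on a quadric (Example~\ref{eg:quadric}). On an abelian variety this exception disappears, because every nonzero sheaf is carried to a vector bundle by a suitable Fourier-Mukai transform.

The closest earlier result concerns smooth projective toric varieties. There, Berkesch, Erman and Smith~\cite{BES} asked for line bundle resolutions of length $\dim X$, and Hanlon, Hicks and Lazarev~\cite{HHL} constructed them for all coherent sheaves; see also \cite{FH,BE}. That proof resolves the diagonal by line bundles, which is impossible on most varieties. Our theorem does not recover the torsion case of theirs, but it needs no hypothesis on $X$. For a general $X$, Olander~\cite{Ol} showed that every object of the derived category is a \emph{direct summand} of an object built from the $\calO_X(k)$ by $d$ cones. The difficulty here is to remove the complementary summand without increasing the length.

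The proof occupies \S\,\ref{sect:res} and \S\,\ref{sect:filt}. Resolutions of length $d+1$ come from two known tools: Thomason's theorem on dense subcategories~\cite{T}, and the shortening of complexes by Koszul complexes used by Foxby and Halvorsen~\cite{FoH} and by Roberts and Srinivas~\cite{RS} (see also \cite{SS}). The passage to length $d$ needs two new steps. First, a torsion sheaf $G$ with suitable class acquires a resolution of length $d$ after we add copies of $\calO_\Gamma$, where $\Gamma$ is a finite complete intersection (Proposition~\ref{prop:stab}). Second, we find these copies inside $E$ itself. We present $E$, after a twist, as an extension of a torsion sheaf $G$ by $\calO_X^{\oplus r}$. To glue resolutions, $G$ must be cut into pieces twisted by $-m$ or less, which takes $O(m^{d-1})$ pieces. Within the same range of twists, $\calO_X$ supplies of the order of $m^d$ copies of $\calO_\Gamma$. For large $m$ there are therefore enough copies for all the pieces.

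In \S\,\ref{sect:appl} we apply the theorem to line bundles and to ideals of finite projective dimension. Abelian varieties are treated in \S\,\ref{sect:abelian}.

\begin{nota}
The ground field $\Bbbk$ is algebraically closed, and it is $\bbC$ whenever abelian varieties are considered. $X$ is a smooth connected projective variety of dimension $d\ge2$ with a very ample line bundle $\calO_X(1)$. We write $\bfD(X)$ for its bounded derived category of coherent sheaves and $K(X)$ for its Grothendieck group. Recall that $\Ext^n(E,F)=0$ for $n>d$ and all coherent sheaves $E,F$.

Complexes are bounded and have upper indices, and $P_i\seteq P^{-i}$. A \emph{resolution of length $n$} of a sheaf $E$ is a complex concentrated in degrees $[-n,0]$ and isomorphic to $E$ in $\bfD(X)$. Some of its terms may be zero.
\end{nota}

\section{Preliminaries}

\subsection{Complexes and resolutions}

The three lemmas of this subsection are standard.

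\begin{lem}\label{lem:chain}
Let $P^\bullet$ and $Q^\bullet$ be complexes of coherent sheaves with $\Ext^q(P^i,Q^j)=0$ for all $i,j$ and all $q>0$. Then every morphism $P^\bullet\to Q^\bullet$ in $\bfD(X)$ is represented by a chain map.
\end{lem}

\begin{proof}
The map from homotopy classes of chain maps $P^\bullet\to Q^\bullet[n]$ to morphisms in $\bfD(X)$ is bijective for all $n$. For complexes with one term this is the hypothesis. The general case follows by induction on the number of terms, using stupid truncations and the five lemma.
\end{proof}

\begin{lem}\label{lem:horseshoe}
Let $0\to E'\to E\to E''\to0$ be an exact sequence of coherent sheaves, and let $P'_\bullet$, $P''_\bullet$ be resolutions of length $n$ of $E'$, $E''$. Assume that $\Ext^q(P''_i,P'_j)=0$ for all $i,j$ and all $q>0$. Then $E$ has a resolution of length $n$ with terms $P'_i\oplus P''_i$.
\end{lem}

\begin{proof}
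By Lemma~\ref{lem:chain}, the extension class is represented by a chain map $P''_\bullet[-1]\to P'_\bullet$. Its cone is the required resolution.
\end{proof}

\begin{lem}\label{lem:sections}
Let $P_\bullet$ be a resolution of length $n\le d$ of $E$ such that $H^q(X,P_i)=0$ for all $i$ and $0<q<d$. Then
\begin{align*}
0\to H^0(X,P_n)\to\cdots\to H^0(X,P_0)\to H^0(X,E)
\end{align*}
is exact. If $n<d$, then the last map is surjective.
\end{lem}

\begin{proof}
The spectral sequence $H^q(X,P_i)\Rightarrow H^{q-i}(X,E)$ has only the rows $q=0$ and $q=d$. They lie in total degrees $\le0$ and $\ge d-n\ge0$ respectively. A differential between the two rows would start in the row $q=d$ and raise the total degree, so it vanishes. Both assertions follow.
\end{proof}

We will also use the following \emph{cancellation}. Suppose that the highest term of a complex is $T$, and that a direct summand $T$ of the preceding term maps isomorphically onto it. Dividing by this acyclic subcomplex deletes the two copies of $T$. Dually, suppose that the lowest term is $T$, and that the differential followed by the projection to a direct summand $T$ of the next term is an isomorphism. Passing to the kernel of the map to this acyclic quotient complex deletes the two copies of $T$. Neither operation changes the object of $\bfD(X)$.

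\begin{fact}[{\cite[Theorem 2.1]{T}}]\label{fact:thomason}
Let $\calT\subset\bfD(X)$ be a strictly full triangulated subcategory such that every object of $\bfD(X)$ is a direct summand of an object of $\calT$. Then an object belongs to $\calT$ if and only if its class lies in the image of $K_0(\calT)\to K(X)$.
\end{fact}

\subsection{Koszul complexes}\label{subsec:koszul}

Let $x_0,\ldots,x_d\in H^0(X,\calO_X(1))$ have no common zero. For $t\ge1$, the Koszul complex of $x_0^t,\ldots,x_d^t$ and its dual
\begin{align*}
K_t&=\bigl[\calO_X(-(d+1)t)\to\cdots\to\calO_X(-t)^{\oplus(d+1)}\to\calO_X\bigr],\\
K_t^\vee&=\bigl[\calO_X\to\calO_X(t)^{\oplus(d+1)}\to\cdots\to\calO_X((d+1)t)\bigr]
\end{align*}
are exact. In both we put $\calO_X$ in degree $0$. Deleting $\calO_X$ from $K_t$ and shifting gives a resolution $L_t$ of $\calO_X$ of length $d$. Its terms are direct sums of the bundles $\calO_X(-jt)$ with $j\ge1$.

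\subsection{Semi-homogeneous bundles and the Fourier-Mukai transform}

In this subsection $X$ is a complex abelian variety of dimension $g$. We identify a point $\alpha\in\widehat X=\Pic^0(X)$ with the corresponding line bundle. A vector bundle $F$ is \emph{semi-homogeneous} if each translate $T_x^*F$ is isomorphic to $F\otimes\alpha$ for some $\alpha$. Equivalently, for $F\ne0$, the group
\begin{align}\label{eq:stab}
\{(x,\alpha)\in X\times\widehat X\mid T_x^*F\cong F\otimes\alpha\}
\end{align}
has dimension $g$. This property is preserved by tensoring with a line bundle.

\begin{fact}[{\cite[\S\S\,5--7]{M1}}]\label{fact:sh}
A semi-homogeneous bundle has a finite filtration whose quotients are simple semi-homogeneous bundles. For a simple semi-homogeneous bundle $F$, there are an isogeny $\pi\colon Y\to X$ and a line bundle $L$ on $Y$ with $\pi^*F\cong L^{\oplus\rk F}$.
\end{fact}

Let $\Phi\colon\bfD(X)\to\bfD(\widehat X)$ be the integral functor whose kernel is the Poincar\'e bundle. A sheaf $E$ on an abelian variety satisfies $\mathrm{IT}_i$ if $H^j(E\otimes\alpha)=0$ for all $j\ne i$ and all $\alpha\in\Pic^0$.

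\begin{fact}[{\cite[\S\S\,2--3]{M3}}]\label{fact:fm}
\begin{enumerate}
\item $\Phi$ is an equivalence. It exchanges translations with tensor products by elements of $\Pic^0$. We denote its inverse by $\Psi$.
\item If a sheaf $E$ on $X$ satisfies $\mathrm{IT}_i$, then $\Phi(E)[i]$ is a vector bundle. If a sheaf $F$ on $\widehat X$ satisfies $\mathrm{IT}_i$, then $\Psi(F)[i-g]$ is a vector bundle.
\end{enumerate}
\end{fact}

\begin{rmk}\label{rmk:fm}
By (1), $\Phi$ and $\Psi$ preserve the dimension of the group \eqref{eq:stab}. Hence, if $E$ or $F$ in (2) is a semi-homogeneous bundle, then so is the resulting bundle.

Serre vanishing holds uniformly in $\alpha$. So for $k\gg0$, the twist $E(k)$ of a coherent sheaf satisfies $\mathrm{IT}_0$, and by duality the twist $B(-k)$ of a vector bundle satisfies $\mathrm{IT}_g$.
\end{rmk}

\section{Resolutions by twists of given bundles}\label{sect:res}

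In this section we state the syzygy theorem and prove two weaker versions of it. The first allows one more term, and the second allows a direct summand of finite length. The theorem itself is proved in \S\,\ref{sect:filt}.

\subsection{Definitions and the syzygy theorem}

\begin{dfn}\label{dfn:P}
Fix vector bundles $B_1=\calO_X,B_2,\ldots,B_s$ on $X$. Let $\calP$ be the class of finite direct sums of the bundles $B_i(k)$, $k\in\bbZ$. Let $\calP_{\le n}$ be the class of those sums in which every $k$ is at most $n$. We denote by $K_\calP\subset K(X)$ the subgroup generated by the classes $[B_i(k)]$. A complex or a resolution with terms in $\calP$ is called a \emph{$\calP$-complex} or a \emph{$\calP$-resolution}.
\end{dfn}

\begin{thm}\label{thm:main}
Let $E$ be a coherent sheaf of positive rank. The following three conditions are equivalent.
\begin{enumerate}
\item $[E]\in K_\calP$.
\item $E$ has a $\calP$-resolution of length $d$.
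\item For every $N\in\bbZ$, $E$ has a resolution of length $d$ with terms in $\calP_{\le-N}$.
\end{enumerate}
\end{thm}

Only (1) $\Rightarrow$ (3) needs a proof. It is given in \S\S\,\ref{subsec:proof}.

\subsection{Resolutions of length $d+1$}

\begin{lem}\label{lem:dense}
An object of $\bfD(X)$ whose class lies in $K_\calP$ is isomorphic to a $\calP$-complex.
\end{lem}

\begin{proof}
Let $\calT$ be the full subcategory of objects isomorphic to $\calP$-complexes. Take a morphism $P^\bullet\to Q^\bullet$ in $\bfD(X)$ between $\calP$-complexes. For $t\gg0$, its composition with the quasi-isomorphism $P^\bullet\otimes L_t\to P^\bullet$ is represented by a chain map, by Serre vanishing and Lemma~\ref{lem:chain}. The cone of this chain map is a $\calP$-complex. So $\calT$ is triangulated.

The direct summands of objects of $\calT$ also form a triangulated subcategory. For a coherent sheaf $E$, take an exact sequence
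\begin{align*}
0\to F\to P_d\to\cdots\to P_0\to E\to0,\qquad P_i\in\calP.
\end{align*}
Since $\Ext^{d+1}(E,F)=0$, we have $P_\bullet\cong E\oplus F[d]$. Thus this subcategory contains all sheaves, and it equals $\bfD(X)$. The image of $K_0(\calT)$ is $K_\calP$, so Fact~\ref{fact:thomason} gives the claim.
\end{proof}

The next lemma is a version for sheaves of the Koszul construction in \cite{FoH,RS}.

\begin{lem}\label{lem:koszul}
Let $Q^\bullet$ be a $\calP$-complex which is isomorphic in $\bfD(X)$ to a sheaf $G$.
\begin{enumerate}
\item Suppose that $n>d$ and $Q^i=0$ for $i<-n$. Set $T\seteq Q^{-n}$. For all $t\gg0$ there is a chain map $u\colon Q^\bullet\to T\otimes K_t^\vee[n]$ which is the identity in degree $-n$.
\item Suppose that $Q^i=0$ for $i>n$, and that $T\seteq Q^n$ satisfies $\Ext^n(T,G)=0$. For all $t\gg0$ there is a chain map $w\colon T\otimes K_t[-n]\to Q^\bullet$ which is the identity in degree $n$.
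\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $Q_+$ and $C_+$ be the parts of $Q^\bullet$ and $T\otimes K_t^\vee[n]$ in degrees $>-n$. The lowest differentials define chain maps
\begin{align*}
\partial\colon T[n-1]\to Q_+,\qquad \partial'\colon T[n-1]\to C_+.
\end{align*}
In the exact triangle $T[n-1]\to Q_+\to Q^\bullet\to T[n]$, the last arrow lies in $\Ext^n(G,T)=0$. Hence $\partial$ has a left inverse $\rho$ in $\bfD(X)$.

The terms of $C_+$ are direct sums of the bundles $T(jt)$ with $j\ge1$. So for $t\gg0$, Lemma~\ref{lem:chain} represents $\partial'\rho$ by a chain map $u_+\colon Q_+\to C_+$. Then $u_+\partial=\partial'$ in $\bfD(X)$. Since $C_+$ vanishes below degree $1-n$, a chain map $T[n-1]\to C_+$ is determined by the map it induces on cohomology. Therefore $u_+\partial=\partial'$ as chain maps. This means that $u_+$ and the identity of $T$ form a chain map $u$.

(2) Let $Q_-$ and $C_-$ be the parts of $Q^\bullet$ and $T\otimes K_t[-n]$ in degrees $<n$. The highest differentials define $\partial\colon Q_-\to T[1-n]$ and $\partial'\colon C_-\to T[1-n]$. The morphism $T[-n]\to Q^\bullet$ is zero in $\bfD(X)$ by hypothesis, so $\partial$ has a right inverse $\rho$. For $t\gg0$, the morphism $\rho\partial'$ is represented by a chain map $w_-\colon C_-\to Q_-$. Since $C_-$ vanishes above degree $n-1$, the equality $\partial w_-=\partial'$ holds for chain maps. So $w_-$ and the identity of $T$ form $w$.
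\end{proof}

\begin{prop}\label{prop:d+1}
A coherent sheaf $G$ with $[G]\in K_\calP$ has a $\calP$-resolution of length $d+1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:dense}, $G$ is isomorphic to a $\calP$-complex $Q^\bullet$.

\textbf{Step 1}. We may assume that $Q^i=0$ for $i>0$.

Suppose that the highest term has degree $n>0$. Replacing $Q^\bullet$ by $Q^\bullet\otimes L_t$ with $t\gg0$, we keep this degree and obtain $\Ext^n(Q^n,G)=0$. Take $w$ as in Lemma~\ref{lem:koszul}~(2). Since $K_t$ is exact, $\Cone(w)\cong G$. The two highest terms of $\Cone(w)$ are $T\oplus Q^{n-1}$ and $T$. Cancelling $T$ gives a $\calP$-complex in degrees $\le n-1$. We repeat this until $n=0$.

\textbf{Step 2}. We may further assume that $Q^i=0$ for $i<-d-1$.

Suppose that $Q^\bullet$ lies in degrees $[-n,0]$ with $n\ge d+2$. Take $u$ as in Lemma~\ref{lem:koszul}~(1). Then $\Cone(u)[-1]\cong G$, and its term of degree $i$ is
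\begin{align*}
Q^i\oplus\bigl(T\otimes(K_t^\vee)^{i+n-1}\bigr).
\end{align*}
The second summand vanishes unless $1-n\le i\le d+2-n$, and $d+2-n\le0$. Cancelling the copies of $T$ in degrees $-n$ and $1-n$ gives a $\calP$-complex in degrees $[1-n,0]$. We repeat this until $n=d+1$.
\end{proof}

\subsection{Adding a sheaf of finite length}

For $n=d+1$, Step 2 would create a term in degree $1$. We avoid this by leaving out one of the sections. The Koszul complex is then no longer exact, and its cohomology appears as a direct summand.

\begin{prop}\label{prop:stab}
Let $G$ be a coherent sheaf with $[G]\in K_\calP$. Suppose that the common zero set of $x_1,\ldots,x_d\in H^0(X,\calO_X(1))$ is finite and disjoint from $\Supp G$. Let $\Gamma_t$ be the subscheme defined by $x_1^t,\ldots,x_d^t$. Then there is an integer $e_0$ such that, for all $t\gg0$ and all $e\ge e_0$, the sheaf $G\oplus\calO_{\Gamma_t}^{\oplus e}$ has a $\calP$-resolution of length $d$.
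\end{prop}

\begin{proof}
Choose $x_0$ so that $x_0,\ldots,x_d$ have no common zero, and use these sections in \S\S\,\ref{subsec:koszul}. Let $C_t$ be the dual Koszul complex of $x_1^t,\ldots,x_d^t$, placed in degrees $[0,d]$. It is a quotient complex of $K_t^\vee$ with the same term in degree $0$. Its only cohomology sheaf is $\calO_{\Gamma_t}(dt)$ in degree $d$.

Take a $\calP$-resolution $Q^\bullet$ of $G$ of length $d+1$ by Proposition~\ref{prop:d+1}. Set $T\seteq Q^{-d-1}$ and $e_0\seteq\rk T$. For $t\gg0$, Lemma~\ref{lem:koszul}~(1) gives a chain map
\begin{align*}
u'\colon Q^\bullet\to T\otimes K_t^\vee[d+1]\to T\otimes C_t[d+1]
\end{align*}
which is the identity in degree $-d-1$. Vector bundles on a finite scheme are trivial, so the target is isomorphic to $\calO_{\Gamma_t}^{\oplus e_0}[1]$ in $\bfD(X)$. Its support is disjoint from that of $G$. Hence $u'$ is zero in $\bfD(X)$, and
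\begin{align*}
\Cone(u')[-1]\cong G\oplus\calO_{\Gamma_t}^{\oplus e_0}.
\end{align*}
The term of degree $i$ on the left is $Q^i\oplus(T\otimes C_t^{i+d})$. Cancelling the copies of $T$ in degrees $-d-1$ and $-d$, we obtain a $\calP$-complex in degrees $[-d,0]$. For $e>e_0$ we add copies of the Koszul resolution of $\calO_{\Gamma_t}$.
\end{proof}

\section{Filtrations by monomial ideals}\label{sect:filt}

Lemma~\ref{lem:horseshoe} glues resolutions along a filtration if each quotient is twisted sufficiently more negatively than the previous ones. In this section we construct such a filtration of a torsion sheaf, with a bound on its size. We then match it with a filtration of a sheaf of finite length.

\subsection{Substitution in monomial modules}

\begin{dfn}
Let $F$ be a coherent sheaf and $f_1,\ldots,f_d\in H^0(X,\calO_X(t))$. For $J\subset\{1,\ldots,d\}$, let $F_J$ be the restriction of $F$ to the subscheme defined by the $f_j$ with $j\in J$. We call $f_1,\ldots,f_d$ \emph{general for $F$} if $f_i\colon F_J(-t)\to F_J$ is injective for every $i$ and every $J\subset\{1,\ldots,i-1\}$.
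\end{dfn}

Such sections exist for any finite collection of sheaves, since each $f_i$ only has to avoid finitely many associated points. They satisfy $\dim F_J\le\dim F-|J|$, where a sheaf of negative dimension is zero.

Let $S\seteq\Bbbk[y_1,\ldots,y_d]$ act on $F_*\seteq\bigoplus_{k\in\bbZ}F(kt)$ by $y_i\mapsto f_i$. Let $U$ be a finitely generated $\bbZ^d$-graded $S$-module. We write $U\otimes_fF$ for the part of total degree zero of $U\otimes_SF_*$. Thus $S\otimes_fF=F$. If $U$ is a copy of $S/(y_j:j\in J)$ with generator in total degree $k$, then $U\otimes_fF=F_J(-kt)$.

\begin{lem}\label{lem:exact}
If $f_1,\ldots,f_d$ are general for $F$, then the functor $U\mapsto U\otimes_fF$ is exact.
\end{lem}

\begin{proof}
By assumption, the Koszul complex of $(f_j)_{j\in J}$ with coefficients in $F$ is a resolution of $F_J$. Hence $\Tor^S_i(S/(y_j:j\in J),F_*)=0$ for $i>0$. Every $U$ has a finite filtration whose quotients are shifts of such modules. So $\Tor^S_i(U,F_*)=0$ for $i>0$.
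\end{proof}

\subsection{Two filtrations}

\begin{prop}\label{prop:stair}
Let $G$ be a coherent sheaf with $\dim G\le d-1$, and let $x_1,\ldots,x_d\in H^0(X,\calO_X(1))$ be general for $G$. Set $G_j\seteq G_{\{1,\ldots,j\}}$, so that $G_0=G$. Let $c,m$ be positive integers and $M\seteq(c+1)^{d-1}m$. Then there is a filtration $0=F_0\subset F_1\subset\cdots\subset F_\lambda=G$ with $\lambda\le M$ such that
\begin{align*}
F_i/F_{i-1}\cong G_{j_i}(-k_i)^{\oplus n_i},\qquad k_i=m+(i-1)c,
\end{align*}
where $0\le j_i\le d-1$ and $0\le n_i\le M^{d-2}$.
\end{prop}

\begin{proof}
We construct a chain of monomial ideals of $S$ and apply Lemma~\ref{lem:exact}.

\textbf{Step 1}. The ideals.

Set $M_{-1}\seteq1$ and $M_j\seteq(c+1)^jm$ for $0\le j\le d-1$. For $a\in\bbZ_{\ge0}^d$ set $|a|_j\seteq a_1+\cdots+a_j$, so that $|a|_0=0$, and
\begin{align*}
w_j(a)\seteq(c+1)|a|_j+a_{j+1}\qquad(0\le j\le d-1).
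\end{align*}
For $0\le j\le d$, let $I_j$ be the span of the monomials $y^a$ such that $w_i(a)\ge M_i$ for some $0\le i<j$. These are ideals with $0=I_0\subset I_1\subset\cdots\subset I_d$. Whether $y^a$ lies in $I_j$ depends only on $a_1,\ldots,a_j$. Moreover
\begin{align}\label{eq:bound}
y^a\notin I_j\ \Longrightarrow\ |a|_j<M_{j-1}.
\end{align}
This is trivial for $j=0$, and for $j\ge1$ it follows from $|a|_j\le w_{j-1}(a)$. In particular, $S/I_d$ has finite length.

For $0\le j\le d-1$ and $0\le l\le M_{j-1}$, let $I_{j,l}$ be the ideal spanned by $I_j$ and the monomials $y^a$ with $w_j(a)\ge M_j$ and $|a|_j\ge l$. By \eqref{eq:bound} we have
\begin{align}\label{eq:chain}
I_j=I_{j,M_{j-1}}\subset\cdots\subset I_{j,1}\subset I_{j,0}=I_{j+1}.
\end{align}

\textbf{Step 2}. The quotients.

Let $0\le l<M_{j-1}$ and $h\seteq M_j-(c+1)l$. Then $h>0$. A basis of $I_{j,l}/I_{j,l+1}$ is formed by the monomials $y^a\notin I_j$ with $|a|_j=l$ and $a_{j+1}\ge h$. This quotient is killed by $y_1,\ldots,y_j$. Over $S/(y_1,\ldots,y_j)$ it is free on the monomials
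\begin{align*}
y_1^{a_1}\cdots y_j^{a_j}y_{j+1}^h\notin I_j,\qquad a_1+\cdots+a_j=l.
\end{align*}
They have total degree $l+h=M_j-cl$. Their number is $1$ if $j=0$, and at most $(l+1)^{j-1}$ if $j\ge1$. Since $d\ge2$, it is at most $M^{d-2}$ in both cases.

\textbf{Step 3}. The degrees.

Join the chains \eqref{eq:chain} for $j=0,\ldots,d-1$. The first quotient has degree $M_0=m$. For $j\ge1$, the degrees $M_j-cl$ along the $j$-th chain are
\begin{align*}
M_{j-1}+c,\quad M_{j-1}+2c,\quad\ldots,\quad M_j.
\end{align*}
So the degrees along the whole chain are $m,m+c,m+2c,\ldots,M$, and there are at most $M$ of them.

Finally we apply $-\otimes_xG$. Since $G_d=0$ and $S/I_d$ has finite length, we have $I_d\otimes_xG=G$. Lemma~\ref{lem:exact} now gives the required filtration.
\end{proof}

\begin{lem}\label{lem:powers}
Let $x_1,\ldots,x_d\in H^0(X,\calO_X(1))$ be general for $\calO_X$. Let $\Gamma$ be the finite subscheme defined by $x_1^t,\ldots,x_d^t$, and let $\calI$ be its ideal sheaf. Let $p,b$ be positive integers.
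\begin{enumerate}
\item $\calI^p$ has a resolution of length $d-1$ whose $i$-th term is a direct sum of copies of $\calO_X(-(p+i)t)$.
\item $\calO_X/\calI^{2p}$ has a finite filtration $0=W_0\subset W_1\subset\cdots$ with $W_i/W_{i-1}\cong\calO_\Gamma^{\oplus r_i}$, where $r_i\ge b$ for
\begin{align*}
1\le i\le p\nu,\qquad \nu\seteq\left\lfloor\frac{p^{d-1}}{(d-1)!\,b}\right\rfloor.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Set $f_i\seteq x_i^t$. For each $J$, the sections $(f_j)_{j\in J}$ define a subscheme of codimension $|J|$. Since $X$ is smooth, it follows that $f_1,\ldots,f_d$ are general for $\calO_X$. By Lemma~\ref{lem:exact} we have $(y_1,\ldots,y_d)^q\otimes_f\calO_X=\calI^q$ for all $q$.

(1) The $\bbZ^d$-graded minimal free resolution of $(y_1,\ldots,y_d)^p$ is linear of length $d-1$ (see \cite{EN}). Apply Lemma~\ref{lem:exact} to it.

(2) By Lemma~\ref{lem:exact}, $\calI^q/\calI^{q+1}$ is a free $\calO_\Gamma$-module of rank $\binom{q+d-1}{d-1}$. Consider the filtration of $\calO_X/\calI^{2p}$ by the powers of $\calI$. Its first $p$ quotients correspond to $q=2p-1,\ldots,p$, and each has rank at least $p^{d-1}/(d-1)!\ge\nu b$. If $\nu\ge1$, we split each of them into $\nu$ free summands of rank at least $b$, and refine the filtration accordingly.
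\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $[E]\in K_\calP$ and $r\seteq\rk E\ge1$, and fix $N$. Choose $a\ge N$ such that $E(a)$ is globally generated. Replacing $E$ by $E(a)$, we may assume that $E$ is globally generated, and we have to find a resolution of length $d$ with terms in $\calP_{\le0}$.

\textbf{Step 1}. Choice of finitely many resolutions.

Take $r$ sections of $E$ which form a basis at the generic point. They give an exact sequence
\begin{align*}
0\to\calO_X^{\oplus r}\to E\to G\to0
\end{align*}
with $\dim G\le d-1$ and $[G]\in K_\calP$. Choose $x_1,\ldots,x_d\in H^0(X,\calO_X(1))$ general for both $\calO_X$ and $G$, and define $G_j$ as in Proposition~\ref{prop:stair}. The common zero set of the $x_i$ is finite. It is disjoint from $\Supp G$ because $G_d=0$. From $[G_{j+1}]=[G_j]-[G_j(-1)]$ we see that $[G_j]\in K_\calP$ for all $j$.

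By Proposition~\ref{prop:stab}, there are $t,e\ge1$ such that, with $\Gamma\seteq\Gamma_t$, each of the sheaves
\begin{align*}
A_j\seteq G_j\oplus\calO_\Gamma^{\oplus e}\qquad(0\le j\le d-1)
\end{align*}
has a $\calP$-resolution of length $d$. We fix these resolutions and the Koszul resolution of $\calO_\Gamma$. Let $\Sigma$ be the finite set of all their terms. It contains $\calO_X$. By Serre vanishing there is an integer $c\ge1$ such that
\begin{align}\label{eq:gap}
P(-k)\in\calP_{\le0},\qquad \Ext^q(P(-k),P')=0
\end{align}
for all $P,P'\in\Sigma$, $k\ge c$ and $q>0$. The integers $t,e,c$ are fixed from now on.

\textbf{Step 2}. The count.

For a positive integer $p$, set
\begin{align*}
m\seteq(2p+d)t+c,\qquad M\seteq(c+1)^{d-1}m,\qquad b\seteq eM^{d-2}.
\end{align*}
There is a constant $C$ independent of $p$ with $M\le Cp$. So the integer $\nu$ of Lemma~\ref{lem:powers}~(2) satisfies
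\begin{align*}
\nu\ge\left\lfloor\frac{p}{(d-1)!\,e\,C^{d-2}}\right\rfloor.
\end{align*}
We fix $p$ so large that $\nu\ge C$. Then
\begin{align}\label{eq:count}
p\nu\ge M.
\end{align}

\textbf{Step 3}. A filtration of $E$.

Let $\calI$ be the ideal sheaf of $\Gamma$, and set
\begin{align*}
\calJ\seteq\calI^{2p}\oplus\calO_X^{\oplus(r-1)}\subset\calO_X^{\oplus r}\subset E.
\end{align*}
The sheaf $E/\calJ$ is an extension of $G$ by $\calO_X/\calI^{2p}$. These two sheaves have disjoint supports, so
\begin{align*}
E/\calJ\cong G\oplus\calO_X/\calI^{2p}.
\end{align*}
Take the filtration $(F_i)$ of Proposition~\ref{prop:stair} and the filtration $(W_i)$ of Lemma~\ref{lem:powers}~(2). For $i>\lambda$ put $F_i\seteq G$, $n_i\seteq0$, $j_i\seteq0$ and $k_i\seteq m+(i-1)c$. Let $E^{(i)}\subset E$ be the inverse image of $F_i\oplus W_i$. Then $E^{(0)}=\calJ$, and $E^{(i)}=E$ at the last step of $(W_i)$.

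We claim that $r_i\ge en_i$ for all $i$. This is trivial for $i>\lambda$. For $i\le\lambda$ we have $i\le M\le p\nu$ by \eqref{eq:count}, so $r_i\ge b\ge en_i$. Since $\calO_\Gamma(-k_i)\cong\calO_\Gamma$, we conclude that
\begin{align}\label{eq:graded}
E^{(i)}/E^{(i-1)}
\cong G_{j_i}(-k_i)^{\oplus n_i}\oplus\calO_\Gamma^{\oplus r_i}
\cong\bigl(A_{j_i}^{\oplus n_i}\oplus\calO_\Gamma^{\oplus(r_i-en_i)}\bigr)(-k_i).
\end{align}

\textbf{Step 4}. Gluing.

Set $k_0\seteq m-c=(2p+d)t$. We show by induction on $i$ that $E^{(i)}$ has a resolution of length $d$ whose terms are direct sums of bundles $P(-k)$ with
\begin{align*}
P\in\Sigma,\qquad k\le k_i,\qquad P(-k)\in\calP_{\le0}.
\end{align*}
For $i=0$ this follows from Lemma~\ref{lem:powers}~(1), with $P=\calO_X$ and $0\le k\le(2p+d-1)t$.

Let $i\ge1$. By \eqref{eq:graded}, the sheaf $E^{(i)}/E^{(i-1)}$ has a resolution of length $d$ whose terms are direct sums of bundles $P(-k_i)$ with $P\in\Sigma$. They lie in $\calP_{\le0}$ because $k_i\ge c$. For $P'\in\Sigma$ and $k\le k_{i-1}=k_i-c$, we have
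\begin{align*}
\Ext^q(P(-k_i),P'(-k))=0\qquad(q>0)
\end{align*}
by \eqref{eq:gap}. So Lemma~\ref{lem:horseshoe} gives the assertion for $E^{(i)}$. At the last step we obtain the required resolution of $E$.
\end{proof}

\section{Applications of the syzygy theorem}\label{sect:appl}

\subsection{Resolutions by line bundles}

\begin{cor}\label{cor:line}
A coherent sheaf of positive rank has a resolution of length $d$ by direct sums of line bundles if and only if its class in $K(X)$ is an integral combination of classes of line bundles.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main}, taking for $B_2,\ldots,B_s$ the line bundles which occur in the combination.
\end{proof}

In particular, if $K(X)$ is generated by line bundles, then every sheaf of positive rank has such a resolution. This is the case for rational surfaces and for the varieties of complete flags in a vector space.

\subsection{Modules of finite projective dimension}

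In this subsection we assume that the homogeneous coordinate ring $R$ of $X$ is Cohen--Macaulay. Set $H^q_*(E)\seteq\bigoplus_kH^q(X,E(k))$. Then $R=H^0_*(\calO_X)$, and $H^q_*(\calO_X)=0$ for $0<q<d$. We take $s=1$, so that $\calP$ consists of the direct sums of the $\calO_X(k)$.

\begin{lem}\label{lem:module}
If $E$ has a $\calP$-resolution of length $d$, then $E$ is the sheaf associated to a finitely generated graded submodule of $H^0_*(E)$ of finite projective dimension over $R$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sections}, $H^0_*(P_\bullet)$ is a finite free resolution of the image of $H^0_*(P_0)\to H^0_*(E)$.
\end{proof}

\begin{cor}
A closed subscheme $Y\subsetneq X$ is defined by a homogeneous ideal of $R$ of finite projective dimension if and only if $[\calO_Y]$ is an integral combination of the classes $[\calO_X(k)]$.
\end{cor}

\begin{proof}
The condition is clearly necessary. For the converse, apply Theorem~\ref{thm:main} and Lemma~\ref{lem:module} to the ideal sheaf $\calI_Y$, and note that $H^0_*(\calI_Y)\subset R$.
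\end{proof}

The next example shows that the hypothesis on the rank in Theorem~\ref{thm:main} is needed, and that Proposition~\ref{prop:d+1} is optimal.

\begin{eg}\label{eg:quadric}
Let $X$ be a smooth quadric of dimension $d\ge3$, so that every line bundle is some $\calO_X(k)$. For a point $z\in X$, the sheaf $E\seteq\calO_z^{\oplus2}$ has a $\calP$-resolution of length $d+1$, but none of length $d$.
\end{eg}

\begin{proof}
Any two points of $X$ are joined by a chain of lines, so they have the same class in $K(X)$. A general linear section of codimension $d$ consists of two points. Hence $[E]\in K_\calP$, and Proposition~\ref{prop:d+1} applies.

Suppose that there is a resolution of length $d$. Let $U\subset H^0_*(E)=\Bbbk[x,x^{-1}]^{\oplus2}$ be the module of Lemma~\ref{lem:module}, where $x$ is a linear form not vanishing at $z$. The ring $R$ acts on $U$ through the coordinate ring $\Bbbk[x]$ of $z$. Since $U$ is nonzero, finitely generated and torsion free over $\Bbbk[x]$, the module $U/xU$ is a nonzero direct sum of shifts of the residue field. It has finite projective dimension over $R$, because $U$ does and $x$ is injective on $U$. So the cone over $X$ is smooth at its vertex, which is false.
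\end{proof}

\section{Semi-homogeneous resolutions}\label{sect:abelian}

In this section $X$ is a complex abelian variety of dimension $g\ge2$. We fix very ample line bundles on $X$ and on $\widehat X$.

\subsection{The criterion for existence}

\begin{dfn}\label{dfn:sh}
A resolution is \emph{semi-homogeneous} if each of its terms is a finite direct sum of semi-homogeneous vector bundles. It is \emph{pure} if each term is itself semi-homogeneous. We denote by $K_\sh(X)\subset K(X)$ the subgroup generated by the classes of semi-homogeneous vector bundles.
\end{dfn}

\begin{thm}\label{thm:abelian}
For a coherent sheaf $E$ on $X$, the following three conditions are equivalent.
\begin{enumerate}
\item $[E]\in K_\sh(X)$.
\item $E$ has a semi-homogeneous resolution of finite length.
\item $E$ has a semi-homogeneous resolution of length $g$.
\end{enumerate}
\end{thm}

\begin{proof}
Only (1) $\Rightarrow$ (3) needs a proof. Let $E\neq0$, and write $[E]=\sum_{i=2}^s\pm[F_i]$ with semi-homogeneous bundles $F_i$. All the conditions are invariant under tensoring with a line bundle. So we may assume that $E$ and the $F_i$ satisfy $\mathrm{IT}_0$.

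By Fact~\ref{fact:fm} and Remark~\ref{rmk:fm}, $V\seteq\Phi(E)$ is a nonzero vector bundle on $\widehat X$, and the $B_i\seteq\Phi(F_i)$ are semi-homogeneous bundles. Define $\calP$ on $\widehat X$ by $B_1=\calO_{\widehat X},B_2,\ldots,B_s$. Then $[V]\in K_\calP$. Choose $N$ such that $B_i(-k)$ satisfies $\mathrm{IT}_g$ for all $i$ and all $k\ge N$. For these $k$, the transform $\Psi(B_i(-k))$ is a semi-homogeneous bundle placed in degree $0$.

Since $V$ has positive rank, Theorem~\ref{thm:main} gives a resolution $P_\bullet$ of $V$ of length $g$ with terms in $\calP_{\le-N}$. Each $\Psi(P_i)$ is a direct sum of semi-homogeneous bundles. The spectral sequence of cohomology sheaves
\begin{align*}
\mathcal H^q(\Psi(P_i))\Longrightarrow\mathcal H^{q-i}(\Psi(V))
\end{align*}
is concentrated in the row $q=0$, and $\Psi(V)=E$. Hence
\begin{align*}
0\to\Psi(P_g)\to\cdots\to\Psi(P_0)\to E\to0
\end{align*}
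is exact.
\end{proof}

\begin{cor}\label{cor:chow}
There is an integer $m\ge1$ such that $E^{\oplus m}$ has a semi-homogeneous resolution of length $g$ if and only if $\ch(E)$ lies in the subalgebra of the Chow ring $\CH^*(X)_\bbQ$ generated by divisors.
\end{cor}

\begin{proof}
The Chern character identifies $K(X)_\bbQ$ with $\CH^*(X)_\bbQ$. By Theorem~\ref{thm:abelian}, it suffices to show that $K_\sh(X)_\bbQ$ corresponds to the subalgebra $A$ generated by divisors.

The linear span of the classes $e^D$, $D\in\Pic(X)$, is a subalgebra. It contains each $D=\log e^D$, so it equals $A$. Thus $A\subset\ch(K_\sh(X)_\bbQ)$. Conversely, pull-back by an isogeny is injective on rational Chow groups. So Fact~\ref{fact:sh} gives $\ch(F)=\rk(F)\,e^{c_1(F)/\rk F}\in A$ for a simple semi-homogeneous bundle $F$, and such bundles generate $K_\sh(X)$.
\end{proof}

\begin{eg}\label{eg:ceresa}
Let $C$ be a very general curve of genus $g\ge3$, embedded in its Jacobian $X$. Then no $\calO_C^{\oplus m}$ with $m\ge1$ has a semi-homogeneous resolution.
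\end{eg}

\begin{proof}
Otherwise $[C]=\ch_{g-1}(\calO_C)$ is a polynomial in divisors. The involution $-1_X$ fixes every divisor up to algebraic equivalence. So a nonzero multiple of $[C]-(-1_X)^*[C]$ is algebraically trivial. This contradicts Ceresa's theorem that this cycle has infinite order modulo algebraic equivalence (\cite{C}; see also \cite[\S\,8]{Ha}).
\end{proof}

\subsection{Optimality of the length}

A skyscraper sheaf has no locally free resolution of length $g-1$. On $\bbP^g$, however, every vector bundle is resolved by direct sums of line bundles in length $g-1$. There is no such improvement on abelian varieties.

\begin{prop}\label{prop:optimal}
Assume that $X$ has Picard number one. Then there is a vector bundle $V$ with $[V]\in K_\sh(X)$ which has no semi-homogeneous resolution of length $g-1$.
\end{prop}

\begin{proof}
Let $F$ be a simple semi-homogeneous bundle, and take $\pi$ and $L$ as in Fact~\ref{fact:sh}. Then $F$ is a direct summand of $\pi_*L^{\oplus\rk F}$, and $L$ is ample, anti-ample or algebraically trivial. In the first two cases $F$ satisfies $\mathrm{IT}_0$ or $\mathrm{IT}_g$. In the third case $F\otimes\alpha$ has no cohomology for all but finitely many $\alpha$. So, for $\alpha$ outside a finite set, $H^q(F\otimes\alpha)=0$ for $0<q<g$, and $h^0(F\otimes\alpha)$ is constant. Since $g\ge2$, this property passes to extensions. Hence it holds for all direct sums of semi-homogeneous bundles.

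By Lemma~\ref{lem:sections}, if $V$ has a semi-homogeneous resolution of length $g-1$, then $h^0(V\otimes\alpha)$ is constant outside a finite subset of $\widehat X$.

Now let $D\subset\widehat X$ be an effective ample divisor and $G\seteq\calO_D(-D)$. The exact sequence
\begin{align*}
0\to\calO_{\widehat X}(-2D)\to\calO_{\widehat X}(-D)\to G\to0
\end{align*}
and the equality $\dim D=g-1$ show that $G$ satisfies $\mathrm{IT}_{g-1}$. So $V\seteq\Psi(G)[-1]$ is a vector bundle. It is the kernel of a surjection between the semi-homogeneous bundles $\Psi(\calO_{\widehat X}(-2D))$ and $\Psi(\calO_{\widehat X}(-D))$. Thus $[V]\in K_\sh(X)$. By base change,
\begin{align*}
H^0(X,V\otimes\alpha)\cong\Tor_1(G,\bbC_\alpha).
\end{align*}
This space is nonzero exactly for $\alpha\in D$. Both $D$ and its complement are infinite, so $V$ has the required property.
\end{proof}

\subsection{The case of abelian surfaces}

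On a surface the obstruction vanishes and the resolution can be chosen pure. The proof does not use Theorem~\ref{thm:main}. It is short and may be known to experts, although we know no reference.

\begin{thm}\label{thm:surface}
Let $X$ be an abelian surface. For every coherent sheaf $E$ on $X$ there is an exact sequence
\begin{align*}
0\to E_2\to E_1\to E_0\to E\to0
\end{align*}
in which $E_0,E_1,E_2$ are semi-homogeneous vector bundles.
\end{thm}

\begin{proof}
We may assume that $E$ is nonzero and satisfies $\mathrm{IT}_0$. Then $V\seteq\Phi(E)$ is a vector bundle of rank $r\ge1$. For $k\gg0$ the bundle $V(k)$ is globally generated, so $r+1$ general sections generate it outside a finite set. They give an exact sequence
\begin{align*}
0\to L\to\calO_{\widehat X}(-k)^{\oplus(r+1)}\xrightarrow{\ \varphi\ }V\to W\to0
\end{align*}
with $W$ of finite length. The kernel $L$ is reflexive of rank one, hence invertible. Taking determinants, we find $L\cong(\det V)^{-1}(-(r+1)k)$. This is anti-ample for $k\gg0$. Therefore
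\begin{align*}
E_1\seteq\Psi(L),\qquad E_0\seteq\Psi(\calO_{\widehat X}(-k))^{\oplus(r+1)}
\end{align*}
are semi-homogeneous bundles. The sheaf $W$ satisfies $\mathrm{IT}_0$ and is unchanged by tensoring with line bundles. So $E_2\seteq\Psi(W)[-2]$ is a translation invariant vector bundle.

Let $V'$ be the image of $\varphi$. Then $\Psi(V')$ is a complex $[E_1\to E_0]$ in degrees $-1$ and $0$. The exact triangle
\begin{align*}
\Psi(V')\to E\to E_2[2]\to\Psi(V')[1]
\end{align*}
shows that its kernel is $E_2$ and its cokernel is $E$.
\end{proof}

\begin{rmk}
A cokernel presentation in the sense of \cite{YY1} with locally free terms is a pure resolution of length one. Let $H$ be a principal polarization generating the N\'eron--Severi group. The Mukai vector $(2,H,-2)$ has even pairing with every Mukai vector, so its numerical equation has no solution. Thus no sheaf with this Mukai vector has a presentation in that sense. Theorem~\ref{thm:surface} shows that a third semi-homogeneous term suffices for these sheaves, as it does for all others.
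\end{rmk}

\end{document}
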